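\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Flat surfaces and stability structures\\ without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all stability structures on the topological Fukaya category of a graded surface of arbitrary topological type, assuming neither the support property nor local finiteness. They correspond to flat structures glued from Euclidean triangles, some of which may be degenerate. The complete flat surfaces form a complex Banach manifold which is a union of components of the stability space. This removes the finite type hypothesis from a theorem of Haiden, Katzarkov and Kontsevich. In finite type, the only further stability structures come from measured foliations without saddle connections on closed surfaces.
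\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Stability structures and flat surfaces}

Haiden, Katzarkov and Kontsevich~\cite{hkk} attached to a graded surface $X$ a triangulated category $\F(X)$, and to each complete flat structure on $X$ a stability structure in the sense of Bridgeland~\cite{bri}. Their main theorem says that, for $X$ of finite type, the resulting map
\[
\M(X)\longrightarrow\Stab(\F(X))
\]
is bianalytic onto a union of connected components. They asked whether it is onto. Takeda~\cite{tak} proved this for fully stopped surfaces, which are those of finite type with only infinite-angle singularities and no higher order poles.

Both results assume that the surface has finite type and that the stability structures have the support property. We remove both assumptions. Write $\Stab^+$ for the set of all pairs of a slicing and a compatible central charge, and $\Stab\subset\Stab^+$ for the locally finite ones.

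On the geometric side we introduce the set $\M^+(X)$ of \textit{generalized flat structures}. Such a structure is presented by a complex of Euclidean triangles and segments which carries the topology of $X$ and has exterior angles at least $\pi$. It need not be complete. Triangles may degenerate to segments, provided that distinct singular points of the universal cover stay at positive distance. Our main result is the following (Theorem~\ref{thm_main}).

\begin{thm*}
Let $X$ be a graded surface of any topological type. Over any field there is a natural bijection
\[
\M^+(X)\longrightarrow\Stab^+(\F(X)).
\]
The categories of semistable objects have finite length if and only if the triangles can be chosen nondegenerate.
\end{thm*}

Here and below we leave aside the compact annulus and the surfaces which contain no arcs.

\subsection{Complete surfaces of infinite type}

The definition of a complete flat surface makes sense in infinite type. These are the tame surfaces of \cite{bv}, such as infinite covers of compact flat surfaces or the infinite staircase. We give $\M(X)$ the topology of uniformly small deformations of the flat structure. The theorem of \cite{hkk} then holds in general (Theorem~\ref{thm_complete}).

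\begin{thm*}
For every graded surface $X$, periods make $\M(X)$ a complex Banach manifold, and $\M(X)\to\Stab(\F(X))$ is bianalytic onto a union of connected components.
\end{thm*}

In infinite type this map need not be onto, see Subsection~\ref{sub_examples}.

\subsection{Finite type and measured foliations}

In finite type degeneration is all or nothing (Theorem~\ref{thm_finite}).

\begin{thm*}
Let $X$ be of finite type. If $X$ is not compact, then $\M(X)=\Stab^+(\F(X))$. If $X$ is compact, every stability structure outside $\M(X)$ comes, up to rotation, from a measured foliation without saddle connections, and is not locally finite.
\end{thm*}

In particular the question of \cite{hkk} has a positive answer for all surfaces of finite type. In the case of infinite area, the support property follows from the other axioms.

\subsection{Passing to the universal cover}

Without local finiteness we cannot deform a stability structure to a generic one. Instead we show, by tensoring with unipotent local systems, that every stability structure lifts to the universal cover. There the indecomposable objects are chords of a circle. The phases of the semistable chords satisfy a Gauss--Bonnet formula, which allows us to straighten arc systems and so to build the triangulation.

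\subsection{Comparison with earlier work}

From \cite{hkk} we use the definition and $K$-theory of the categories, the classification of objects, and the stability structures of flat disks and annuli. We also borrow the reduction to annular covers and the recovery of a complete metric from its Voronoi cells. The parallel correspondence for CY3 categories is due to Bridgeland--Smith~\cite{bs}.

The decomposition of an arc into a chain of stable arcs appears, for generic stability structures, in \cite{tak}. Lemma~\ref{lem_hn} is a version of it without genericity. We do not use Takeda's theorem or his cutting and gluing. Polygon models in type $A$ are well known, see for instance \cite{hj,qiu}. The lifting argument was suggested by the invariance of t-structures under connected groups~\cite{pol} and by the induction of stability structures~\cite{mms}. The last part of the proof of Theorem~\ref{thm_finite} follows Keane's minimality argument~\cite{kea}.

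In infinite type our category is a colimit over compact subsurfaces, as in Auroux--Smith~\cite{as}. A different, geometric, construction is given by Choi--Oh~\cite{co}. Our topology on $\M(X)$ is uniform over the surface, unlike Hooper's immersive topology~\cite{hoo}.

\section{Generalized flat structures}

This section involves no categories. Subsections~\ref{sub_chords} and~\ref{sub_taut} describe arcs and angles in terms of the universal cover. In Subsection~\ref{sub_spines} we define $\M^+(X)$, and in Subsection~\ref{sub_straight} we prove the existence result for triangulations on which the classification rests. Complete surfaces are discussed in Subsection~\ref{sub_complete}.

\subsection{Graded surfaces and chords}\label{sub_chords}

A \textbf{graded surface} is a connected, oriented, second countable surface $X$ with boundary, together with a line field. As in \cite[\S2.2]{hkk}, boundary circles stand for conical points and boundary lines for infinite-angle singularities. The genus, the boundary and the ends are unrestricted. We say that $X$ has \textbf{finite type} if $\pi_1X$ is finitely generated and $\pi_0\partial X$ is finite.

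Let $\widetilde X$ be the universal cover, $G$ the deck group, and $V=\pi_0\partial\widetilde X$ the set of \textbf{vertices}. We always assume that $|V|\ge2$ and $X\not\cong S^1\times[0,1]$. Then $G$ is free, and only the identity fixes two vertices. For a subgroup $H\subset G$ put $X_H=\widetilde X/H$. If $V'\subset V$ is $H$-invariant, let $X(H,V')$ be $X_H$ with the boundary components not coming from $V'$ deleted.

The set $V$ is countable and cyclically ordered. We place it on the unit circle in this order and call the segment joining two vertices a \textbf{chord}. Chords correspond to isotopy classes of arcs in $\widetilde X$. Two distinct chords \textbf{cross} if they meet in the open disk.

We label a vertex by any $a\in\mathbb R$ such that it lies at $e^{i\pi a}$, and write $a^+=a+2$. The graded arcs in $\widetilde X$ are identified with the \textbf{graded chords}
\[
E(a,b),\quad a<b<a^+,\qquad\text{with}\qquad E(a,b)[1]=E(b,a^+).
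\]
The group $G$ acts on graded chords, commuting with the shift and preserving the relation
\[
E(a,b)\preceq E(c,d)\quad:\Longleftrightarrow\quad a\le c<b\le d<a^+ .
\]

A \textbf{finite system} is a $G$-invariant set of pairwise non-crossing chords with finitely many orbits. It is represented by finitely many disjoint arcs in $X$. Hence only finitely many of its chords lie between two given ones at a vertex. Moreover, it can be enlarged to a finite system containing a path between two given vertices: extend the arcs to a maximal arc system in a large compact subsurface.

\subsection{Taut paths}\label{sub_taut}

A \textbf{chord system} consists of a set of chords, called \textbf{straight}, a phase $\phi(E)\in\mathbb R$ for each graded straight chord, and a function $z:V\to\mathbb C$ given up to a constant. Put $Z(E(a,b))=z(b)-z(a)$. We require the set of straight chords, $\phi$ and $Z$ to be $G$-invariant, and for straight $E,E'$ that
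\begin{equation}\label{eq_system}
\phi(E[1])=\phi(E)+1,\qquad Z(E)\in\mathbb R_{>0}e^{i\pi\phi(E)},\qquad E\preceq E'\ \Rightarrow\ \phi(E)\le\phi(E').
\end{equation}
The system is \textbf{strict} if the last inequality is strict whenever $E\ne E'$. We abbreviate $\phi(a,b)=\phi(E(a,b))$. The \textbf{angle} between straight chords $ab$ and $ac$ is $|\phi(a,b)-\phi(a,c)|$. Thus angles are measured in units of $\pi$.

We treat two conventions at once. In the \textit{weak} convention an angle is \textbf{taut} if it is $>1$. In the \textit{strict} convention, used only for strict systems, it is taut if it is $\ge1$. A \textbf{taut path} is a finite path of straight chords with taut angles at all interior vertices. The system is \textbf{geodesic} if any two vertices are joined by a taut path.

\begin{lem}\label{lem_gb}
A simple closed polygon in the disk with sides on straight chords has at least three corners which are not vertices with a taut angle.
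\end{lem}

\begin{proof}
The Euclidean direction of $E(a,b)$ is $(a+b+1)/2$, and $\delta=\phi(a,b)-(a+b+1)/2$ depends only on the underlying chord. Suppose the interior sector at a corner runs counterclockwise from a side $e$ to a side $f$ and has Euclidean angle $\pi\omega_0$. Put $\omega=\omega_0+\delta(f)-\delta(e)$. The corrections cancel around the polygon, so
\[
\sum_{\text{corners}}(1-\omega)=2.
\]
At a vertex, $\omega$ is the angle defined above. At a crossing, $\omega$ or $\omega-1$ has the form $\phi(E')-\phi(E)$ with $E\preceq E'$ and $E\ne E'$. So $\omega\ge0$ always, and $\omega>0$ in a strict system. There are at least three corners. If all but two were taut, the sum would be less than $2$ in either convention.
\end{proof}

\begin{lem}\label{lem_taut}
In a geodesic chord system the following hold.
\begin{enumerate}
\item The taut path $[x,y]$ between two vertices is unique and embedded.
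\item If $x,y$ lie in a closed half-disk bounded by a straight chord, so does $[x,y]$.
\item If the chords $xy$ and $x'y'$ do not cross, no chord of $[x,y]$ crosses a chord of $[x',y']$.
\item Every polygon inscribed in the circle with straight sides can be triangulated by straight chords.
\end{enumerate}
\end{lem}

\begin{proof}
A first self-intersection of a taut path would give a polygon with at most one corner that is not taut. If two taut paths had disconnected intersection, two subarcs would form a polygon with at most two such corners. By Lemma~\ref{lem_gb}, taut paths are therefore embedded and have connected intersections. This gives (1), and also (2), since a straight chord is a taut path.

A crossing as in (3) would be an isolated, hence the only, common point of the two paths. Their endpoints would then alternate on the circle.

For (4), take a polygon with at least four sides. Two of its non-taut corners are not adjacent. Choose vertices $x,y$ of the polygon which separate them. By (2) the path $[x,y]$ lies in the polygon. It is neither of the two boundary paths, so it contains a diagonal. Now use induction.
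\end{proof}

\subsection{Flat spines}\label{sub_spines}

Recall that two edges of a graph lie in the same \textbf{block} if they are equal or lie on a common cycle. A \textbf{spine} is a chord system $K$ whose straight chords, now called \textbf{edges}, satisfy the following conditions.
\begin{enumerate}
\item They do not cross, and they form a connected graph on $V$.
\item Every cycle of length at least four has a diagonal which is an edge.
\item Two edges at a vertex which lie in different blocks make an angle $\ge1$.
\end{enumerate}
A cycle of length three is a \textbf{triangle}. Its angles are nonnegative with sum $1$. So $z$ maps it either to a Euclidean triangle with these angles, or to a segment, in which case the angles are $0,0,1$ and we call it \textbf{degenerate}. A spine is strict exactly when it has no degenerate triangle.

The edges and triangles of a block form a tree under incidence. Two edges at a vertex lie in the same block exactly when a finite fan of triangles joins them. If $x,y$ lie in one block and $xy$ is not an edge, the triangles traversed by $xy$ form a polygon, its \textbf{sleeve}. Any two vertices are connected by a unique chain of sleeves and edges which lie in distinct blocks and meet at cut vertices.

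A connected subcomplex is \textbf{convex} if it contains every fan of $K$ joining two of its edges. It is then a spine on its own vertex set, for any group which preserves it. Any connected subgraph becomes convex when all fans between its edges are added. Indeed, the result meets the tree of each block in a subtree, and fans are paths in that tree. In particular $K$ is an increasing union of finite convex subcomplexes.

Let $|K|$ be the space glued from the images under $z$ of the triangles and edges. Each finite convex subcomplex is built by successively gluing convex sets along segments and points. So $|K|$ is a CAT(0) space \cite[II.11]{bh}, possibly incomplete. The distance $d(x,y)$ between vertices is the least length of a broken line in $\mathbb C$ which visits, in order, the images of the crossed edges and cut vertices of the chain from $x$ to $y$. We call $K$ a \textbf{flat spine} if
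\begin{equation}\label{eq_sep}
d(x,y)>0\quad\text{for all vertices }x\ne y.
\end{equation}
This is automatic for strict spines.

\begin{lem}\label{lem_approx}
Let $K$ be a finite flat spine, with trivial group. There are strict spines $K_n$ with the same edges such that $z_n\to z$, $\phi_n\to\phi$ and $d_n\to d$. They can be chosen so that the sequence of vertices on the geodesic between two given vertices is independent of $n$.
\end{lem}

\begin{proof}
In each block add the triangles one at a time, moving the new vertex slightly to the correct side. Then rotate and translate the blocks, one at a time, to restore the angles between consecutive blocks at the cut vertices. The formula for $d$ shows that $d_n\to d$. The last statement holds for a subsequence.
\end{proof}

The geodesics of $K_n$ converge to those of $K$, and by \eqref{eq_sep} none of their segments collapses. Hence the following definition makes sense for every flat spine. For $a<b<a^+$, the first triangle or edge of the chain from $a$ to $b$ spans an interval of phases at $a$, of length at most $1$. Let $\theta(a,b)$ be the number in this interval such that the geodesic from $a$ to $b$ starts in the direction $e^{i\pi\theta(a,b)}$.

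Two flat spines are \textbf{equivalent} if they have the same distances $d$ and directions $\theta$. A \textbf{generalized flat structure} is an equivalence class, and $\M^+(X)$ is the set of these. It is \textbf{nondegenerate} if it contains a strict spine.

\subsection{Straightening}\label{sub_straight}

\begin{prop}\label{prop_straight}
Every geodesic chord system contains a flat spine.
\end{prop}

\begin{proof}
Let $\cA$ be a finite system of straight chords, which we call edges. In Steps 1--3 we enlarge $\cA$, within such systems, to satisfy any one instance of the three conditions on a spine. There are countably many instances, so an increasing union of finite systems is a spine. Step 4 proves \eqref{eq_sep}.

\medskip
1. To join two vertices, enlarge $\cA$ to any finite system in which they are joined. Then replace each chord $xy$ by the chords of $[x,y]$. These do not cross, by Lemma~\ref{lem_taut}(3).

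\medskip
2. A cycle without diagonals in $\cA$ bounds a polygon with trivial stabilizer, whose translates have disjoint interiors. If it has at least four sides, add the orbit of a straight diagonal, using Lemma~\ref{lem_taut}(4).

\medskip
3. Let $e,f$ be edges at $v$ with angle $<1$. A \textit{wedge} $(a,v,b)$ is a pair of edges $va,vb$ with no edge between them. It is \textit{open} if they lie in different blocks. A wedge which is not open yields no open wedge when it is subdivided. It suffices to decrease the finite number of open wedges between $e$ and $f$.

Let $c=(a,v,b)$ be one of them. The chord $ab$ crosses no edge, so neither does $\gamma=[a,b]$. By Lemma~\ref{lem_taut}(2) the path $\gamma$ lies between $va$ and $vb$. It avoids $v$, because the angle of $c$ is $<1$. Thus $\gamma$, $va$, $vb$ bound a polygon $P$. No straight chord joins non-adjacent vertices of $\gamma$, by uniqueness of taut paths. By Lemma~\ref{lem_taut}(4), the straight diagonals of $P$ are therefore exactly those through $v$. In particular no edge meets the interior of $P$. This has the following consequence.
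\begin{itemize}
\item[$(*)$] If a translate $hP$ has a corner at $v$ which overlaps a wedge $c'$ between $e$ and $f$, then this corner is contained in $c'$. Its angle is $<1$, so $v$ is not an interior vertex of $h\gamma$.
\end{itemize}

\underline{Case 1: $ab$ crosses none of its translates.} Add the orbits of the chords of $\gamma$. This gives a finite system by Lemma~\ref{lem_taut}(3), and puts both sides of $c$ in one block. Consider a new edge in another wedge $c'$ between $e$ and $f$. By $(*)$ it is the first or last chord of some $h\gamma$, and the other side of $hP$ at $v$ is a side of $c'$. So each new edge in $c'$ is in the block of one of the two sides of $c'$, and $c'$ yields at most one open wedge. The number of open wedges has dropped.

\underline{Case 2: $ab$ crosses $h(ab)$.} Neither chord crosses an edge. Hence $h(ab)$ ends at $v$ and $ab$ ends at $hv$. No element of $G$ exchanges two vertices, so one of $h^{\pm1}$ is the unique element $g$ with
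\[
ga=v,\qquad gv=b.
\]
By invariance of $\phi$ the angle of $c$ is an integer, hence $0$. The edges $va$ and $vb$ have equal length, so $z(a)=z(b)$. Thus $ab$ is not straight, and $z$ takes only the values $z(a),z(v)$ on the orbit $\langle g\rangle v$. Let $w$ follow $a$ on $\gamma$. Since $aw$ and $vw$ are straight, $w\notin\langle g\rangle v$.

Add the orbits of $aw$ and $vw$. They cross no edge, and we check that they do not cross each other. If $h\ne g^{\pm1}$, the sides of $P$ and $hP$ do not cross. A straight chord which crosses no side of $P$ cannot cross $vw$, and likewise for $hP$. So $aw,vw$ do not cross $h(aw),h(vw)$. For $h=g^{\pm1}$, look at the annulus $X_{\langle g\rangle}$. There $av$ is an embedded arc going once around, which cuts off all other boundary components at its end of the annulus. So $w$ lies at the other end. The arcs $aw$ and $vw$ join the two ends and differ by one turn, so they are embedded and disjoint, or equal.

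By $(*)$, the only wedges between $e$ and $f$ which get subdivided are translates of $c$. The wedge $c$ is subdivided by the chords from $v$ to $w$ and $gw$. It now contains corners of the triangles $avw$ and $g(avw)$, and at most one open wedge $(w,v,gw)$. Thus the number of open wedges has not grown, and it is enough to see that this wedge belongs to Case 1. Otherwise some $h$ satisfies $hw=v$ and $hv=gw$. Then $g^{-1}h$ takes the oriented side $vw$ of the triangle $avw$ to the next side $wa$. So it rotates the triangle and has order three, which is impossible.

\medskip
4. Suppose that $d(x,y)=0$ with $x\ne y$ in the resulting spine. We may assume that $x,y$ lie in one block and that $xy$ crosses as few edges $e_1,\dots,e_k$ as possible. The point $\zeta=z(x)=z(y)$ lies on every segment $z(e_i)$, and by minimality it is not an endpoint. Hence $e_i$ and $e_{i+1}$ make the angle $0$, and $z$ maps the sleeve into a line.

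Let $u\ne x,y$ be a vertex of the sleeve. The $e_i$ which start at $u$ have a common phase $\psi$ and point towards $\zeta$. Every straight chord of the sleeve starting at $u$ has phase in $[\psi-1,\psi+1]$. So if it points towards $\zeta$, its phase is $\psi$.

The taut path $[x,y]$ lies in the sleeve, and has interior vertices because $z(x)=z(y)$. At an interior vertex $u$ with $|z(u)-\zeta|$ maximal, both of its chords point towards $\zeta$. Their angle is $0$, a contradiction.
\end{proof}

\subsection{Complete flat surfaces}\label{sub_complete}

A \textbf{complete flat structure} identifies $X$, as a graded surface, with the real blow-up of a complete half-translation surface. We require each singular point to have a ball isometric to a ball about the tip of a cone of angle $n\pi$, $1\le n\le\infty$. Let $\M(X)$ be the set of these, up to isomorphisms homotopic to the identity as graded maps of the pair $(X,\partial X)$. In finite type this is the set $\M(X)$ of \cite{hkk}.

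\begin{lem}\label{lem_complete}
A complete flat structure determines a nondegenerate generalized flat structure. If $X$ has finite type, every nondegenerate one arises in this way.
\end{lem}

\begin{proof}
Let $\overline X$ be $\widetilde X$ with each boundary component collapsed to a point. It is complete, simply connected and locally CAT(0), hence CAT(0) \cite[II.4.1]{bh}. The subset $V$ is closed and discrete. So the geodesic between two vertices is a finite chain of saddle connections meeting at angles $\ge1$. Two saddle connections meet at most once. If they are distinct and $E\preceq E'$, then $\phi(E')-\phi(E)$ is the positive angle at which they meet. Thus the saddle connections form a geodesic chord system in the strict convention. By Proposition~\ref{prop_straight} it contains a strict spine $K$. Geodesics between vertices in $|K|$ are local geodesics in $\overline X$, so $d$ and $\theta$ are those of $\overline X$.

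Conversely, let $K$ be a strict spine and $X$ of finite type. There are finitely many orbits of edges. Attach a perpendicular half-infinite strip to each side of an edge which does not bound a triangle. If two consecutive edges lie in different blocks and make an angle $\omega$, insert a sector of angle $\omega-1$ between their strips. Beyond a first or last edge at a vertex, attach a sector of infinite angle. The quotient by $G$ is a complete flat surface. Its real blow-up is $X$, since both are thickenings of the same graded arcs and triangles.
\end{proof}

\section{The Fukaya category and its coverings}

Subsections~\ref{sub_cat}--\ref{sub_stab} fix the definitions and state what we need from \cite{hkk}. In Subsection~\ref{sub_lift} we lift stability structures to the universal cover. The ground field $\mathbb K$ is arbitrary.

\subsection{Definition}\label{sub_cat}

By Subsection~\ref{sub_chords} there is a system $A$ of disjoint non-isotopic graded arcs in $X$, possibly infinite, whose lifts form a connected graph on $V$. It defines an $A_\infty$-category \cite[\S3.3]{hkk}. The objects are the arcs, the morphisms are spanned by identities and boundary paths, and the higher products count immersed disks. Let $\F(X)$ be the homotopy category of twisted complexes over it. By the Morita invariance proved there, applied to an exhaustion by compact subsurfaces, it does not depend on $A$.

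In finite type this is the category of \cite{hkk}, with one proviso. The definition there also admits the loops around double poles. These are orthogonal to all arcs and form a direct factor, which we omit.

Put $\D=\F(\widetilde X)$, and let $\D_{V'}$ be the subcategory generated by the chords with ends in $V'\subset V$. For finite $V'$ it is the derived category of a quiver of type $A_{|V'|-1}$. Hence $\D$ is Krull--Schmidt and its indecomposable objects are the graded chords. We have $\Hom(E,E')=\mathbb K$ if $E\preceq E'$, and $\Hom(E,E')=0$ otherwise. A nonzero map fits into an exact triangle
\begin{equation}\label{eq_cone}
E(a,b)\longrightarrow E(c,d)\longrightarrow E(b,d)\oplus E(c,a^+),
\end{equation}
where $E(x,x)=E(x,x^+)=0$. Similarly, $\F(X(H,V'))$ is a full subcategory of $\F(X_H)$.

The covering maps induce exact functors $p_H:\D\to\F(X_H)$ and $q:\F(X_H)\to\F(X)$, with composite $p$. Boundary paths and disks lift to coverings, so
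\begin{equation}\label{eq_cover}
\Hom(pE,qT)=\bigoplus_{h\in H\backslash G}\Hom(p_HhE,T),
\end{equation}
and likewise with the arguments exchanged. For trivial $H$ this grading by $G$ is compatible with composition. Given two arcs of $X_H$, the boundary paths between their images which do not lift to paths between them span a sub-bimodule, complementary to those which do. Hence
\begin{equation}\label{eq_separable}
\Hom(T,T')\to\Hom(qT,qT')\ \text{ has a left inverse, natural in $T$ and $T'$.}
\end{equation}

A local system $U$ of finite rank on $X$ defines an exact functor $-\otimes U$. It tensors each arc with the sections of $U$ over it, and each boundary path with parallel transport. It commutes with $q$, and short exact sequences of local systems give exact triangles. In particular $pE\otimes U\cong pE\otimes_{\mathbb K}\Gamma(\widetilde X,U)$, naturally in $U$.

Let $\mathbb Z_\tau$ be the local system of orientations of the line field. Taking homology classes of curves defines a homomorphism $K_0(\F(X))\to H_1(X,\partial X;\mathbb Z_\tau)=K_0(\D)_G$ \cite[\S5.2]{hkk}. It is inverse to the surjection induced by $p$. So central charges on $\F(X)$ are the same as invariant central charges on $\D$.

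\subsection{Arcs and loops}\label{sub_objects}

An \textbf{arc} in $\F(X)$ is an object $pE$ with $E$ a graded chord. Call a maximal cyclic subgroup $H\subset G$ \textbf{admissible} if the core curve of the annulus $X_H$ is gradable and has boundary components on both sides. For each grading of this curve and finite-dimensional representation $W\ne0$ of $H$ there is an object $L(W)\in\F(X_H)$ \cite[\S4.1]{hkk}. We call $qL(W)$ a \textbf{loop}.

To describe $L(W)$, take two arcs $B,B'$ which join the same boundary lines on opposite sides and differ by one turn. They generate a copy of $D^b(\mathbb P^1)$, in which $L(W)$ is $W$ viewed as a torsion sheaf on $\mathbb G_m$. With suitable order and gradings there is an exact triangle
\begin{equation}\label{eq_loop}
B\otimes_{\mathbb K}W\longrightarrow B'\otimes_{\mathbb K}W\longrightarrow L(W).
\end{equation}
If one side is a boundary circle, $\mathbb P^1$ is replaced by $\mathbb A^1$. In both cases $L$ is fully faithful and $L(W)\otimes U=L(W\otimes U)$.

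\begin{thm}[{\cite[Theorem 4.3]{hkk}}]\label{thm_objects}
Every object of $\F(X)$ is a finite direct sum of arcs and loops.
\end{thm}

The cited theorem concerns compact marked surfaces. It applies because a twisted complex involves finitely many arcs and paths, and so comes from a compact subsurface. To apply it one marks the boundary circles of the subsurface which miss $\partial X$. No summand ends on such a circle, by \cite[Lemma 5.1]{hkk}. No summand is parallel to it, since such a curve is orthogonal to the arcs from which the object is built.

\subsection{Stability structures}\label{sub_stab}

A \textbf{stability structure} $\sigma=(Z,\cP)$ on a triangulated category $\mathcal C$ consists of a homomorphism $Z:K_0(\mathcal C)\to\mathbb C$ and full additive subcategories $\cP(\phi)$, $\phi\in\mathbb R$, of semistable objects. The axioms \cite[Definition 1.1]{bri} are:
\begin{enumerate}
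\item $\cP(\phi+1)=\cP(\phi)[1]$;
\item $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item every object has a finite Harder--Narasimhan (HN) filtration;
\item $Z(T)\in\mathbb R_{>0}e^{i\pi\phi}$ for $0\ne T\in\cP(\phi)$.
\end{enumerate}
The set of these is $\Stab^+(\mathcal C)$. We say that $\sigma$ has \textbf{finite length} if all the abelian categories $\cP(\phi)$ do. It is \textbf{locally finite} if for some $\epsilon>0$ all the quasi-abelian categories $\cP(\phi-\epsilon,\phi+\epsilon)$ have finite length. The support property implies local finiteness, which implies finite length.

\begin{thm}[{\cite[Theorem 5.2]{hkk}}]\label{thm_hkk}
A complete flat structure on a surface of finite type defines a stability structure with the support property. The central charge is given by periods. The category $\cP(\phi)$ is the extension closure of the graded saddle connections and closed geodesics, with local systems, of phase $\phi$.
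\end{thm}

Our constructions use this only for disks and annuli.

\subsection{Lifting}\label{sub_lift}

\begin{prop}\label{prop_lift}
Let $(Z,\cP)\in\Stab^+(\F(X))$. Then $Z\circ p$ and the categories $p^{-1}\cP(\phi)$ form a $G$-invariant stability structure on $\D$.
\end{prop}

\begin{proof}
Since $p$ is faithful, only the existence of HN filtrations needs proof. Fix $\psi\in\mathbb R$ and $E\in\D$. Let $T\to pE$ be the truncation, so $T\in\cP(>\psi)$ and the cone lies in $\cP(\le\psi)$.

1. We claim that $T$ is a sum of arcs. Let $U\to\mathbb K$ be a surjection from a unipotent local system to the trivial one. For any object $S$, the object $S\otimes U$ is an iterated extension of copies of $S$. So $T\otimes U$ is the truncation of $pE\otimes U$. The map $pE\otimes U\to pE$ has a section, and truncation is a functor. Hence $T\otimes U\to T$ has a section.

Suppose that $T$ has a summand $qL(W)$, with $H=\langle g\rangle$. Then $qL(W)\otimes U\to qL(W)$ has a section. By \eqref{eq_separable} and the full faithfulness of $L$, so does the map $W\otimes U\to W$ of representations of $H$.

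Choose a finitely generated free factor $G_0$ of $G$ containing $g$. Let $\mathfrak m$ be the augmentation ideal of $\mathbb KG_0$, and take $U=\mathbb KG_0/\mathfrak m^N$, with $G$ acting through a retraction onto $G_0$. A section gives an $H$-equivariant map $W^*\otimes W\to U$ whose composite with the augmentation is the trace. Its image has dimension at most $m=(\dim W)^2$ and contains a unit $u$ of the local ring $U$. Since $g-1$ is nilpotent on $U$, we get $(g-1)^mu=0$, so $(g-1)^m\in\mathfrak m^N$. This holds for every $N$. But $(g-1)^m\ne0$, and $\bigcap_N\mathfrak m^N=0$ for a free group over any field, by the Magnus embedding (see \cite{pas}). The claim follows from Theorem~\ref{thm_objects}.

2. The subcategory $\mathcal U=p^{-1}\cP(>\psi)$ is $G$-invariant and closed under extensions and summands. Write $T=pA$ with $A\in\mathcal U$. By \eqref{eq_cover} the map $pA\to pE$ has finitely many nonzero components $f_g:gA\to E$. If $B\in\mathcal U$ and $b:B\to E$, then $pb$ factors through $pA$. Taking homogeneous components, we see that $b$ factors through $\sum f_g$. Thus $\mathcal U$ is contravariantly finite.

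In a Krull--Schmidt triangulated category, a contravariantly finite subcategory closed under extensions and summands is the first half of a torsion pair \cite[Proposition 2.3]{iy}. So there is an exact triangle $E'\to E\to E''$ with $E'\in\mathcal U$ and $\Hom(\mathcal U,E'')=0$. By Step 1 the truncation of $pE''$ is a map $pA''\to pE''$ with $A''\in\mathcal U$. It vanishes by \eqref{eq_cover}, so $pE''\in\cP(\le\psi)$.

We have lifted the truncation triangle of $pE$. Repeating this lifts its HN filtration.
\end{proof}

\section{Classification of stability structures}

In Subsection~\ref{sub_disk} we identify $\M^+(X)$ with the set of invariant stability structures on $\D$. In Subsection~\ref{sub_descent} we show that these descend to $\F(X)$. The main theorem follows in Subsection~\ref{sub_main}.

\subsection{Stability structures on the universal cover}\label{sub_disk}

The semistable chords of an invariant stability structure on $\D$ form a chord system, and the stable chords form a strict one. We use the weak convention for the former and the strict convention for the latter.

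Suppose that semistable chords $uv$ and $vw$ make the angle $1$, say with $u<v<w<u^+$. Then $\phi(u,v)=\phi(v,w)$, and by \eqref{eq_cone} the chord $E(u,w)$ is semistable of the same phase. So a path of semistable chords with angles $\ge1$ becomes taut when the vertices with angle $1$ are deleted. We call this \textbf{merging}. It preserves the length and the initial phase of the path.

\begin{lem}\label{lem_hn}
The system of semistable chords is geodesic. If the stability structure has finite length, so is the system of stable chords.
\end{lem}

\begin{proof}
Let $E=E(a,b)$, and let $\phi^+$ be the largest phase of an HN factor of $E$. We find a path from $a$ to $b$ with angles $\ge1$ whose first chord $E(a,\cdot)$ and last chord $E(\cdot,b)$ have phases $\le\phi^+$. In the first case we use induction on the total number of indecomposable summands of the HN factors, and merge at the end. In the second case we use induction on their total length.

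Let $A=E(c,d)$ be an indecomposable summand, respectively a stable subobject, of the first HN factor. The map $A\to E$ is nonzero, so its cone is $E(a,c^+)\oplus E(d,b)$. The HN factors of the cone are those of $E$, with the first divided by $A$. Thus the induction hypothesis applies to the nonzero summands, and their phases are $\le\phi^+$.

Join the resulting paths from $a$ to $c$ and from $d$ to $b$ by the chord $cd$. Let $E(x,c^+)$ and $E(d,y)$ be the adjacent chords, when present. The two new angles are
\[
\phi(c^+,d^+)-\phi(c^+,x^+)\ge(\phi^++2)-(\phi^++1),\qquad
\phi(d,c^+)-\phi(d,y)\ge(\phi^++1)-\phi^+ .
\]
If $a=c$ or $d=b$, the first or last chord is $A$, of phase $\phi^+$.
\end{proof}

A stability structure is \textbf{compatible} with a spine if the edges are semistable with the given phases and central charges. In the next lemma we forget the group.

\begin{lem}\label{lem_unique}
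Let $K$ be a spine on $V'\subset V''\subset V$, and $\sigma$ a compatible stability structure on $\D_{V''}$. The taut paths of semistable chords between points of $V'$ have their vertices in $V'$. These paths and their phases depend only on $K$.
\end{lem}

\begin{proof}
Let $\sigma'$ be another such structure, possibly for another $V''$. The central charges agree on $\D_{V'}$, as $K$ is connected.

First let $x,y$ lie in one block. We use induction on the number of edges crossed by $xy$. If there are none, $xy$ is an edge. Otherwise both taut paths lie in the sleeve, by Lemma~\ref{lem_taut}(2). Every other chord of the sleeve crosses fewer edges than $xy$. So if one of the two paths has several chords, it is taut for both structures by induction, with the same phases. If $xy$ is semistable for both, its two phases agree modulo $2$. They both lie in the interval spanned by the first triangle of the sleeve, so they are equal.

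In general, concatenate these paths along the chain of blocks from $x$ to $y$. At each cut vertex the angle is $\ge1$, by \eqref{eq_system} and the third condition on a spine. Merging gives a common taut path.
\end{proof}

\begin{prop}\label{prop_disk}
Each flat spine $K$ is compatible with a unique stability structure $\sigma_K$ on $\D$. This gives a bijection from $\M^+(X)$ to the set of $G$-invariant stability structures on $\D$. The nondegenerate structures correspond to those of finite length.
\end{prop}

\begin{proof}
1. Suppose that $K$ is finite, and take $K_n$ as in Lemma~\ref{lem_approx}. Lemma~\ref{lem_complete} and Theorem~\ref{thm_hkk} give stability structures $\sigma_n$ compatible with $K_n$. Their phases on a given graded chord are bounded, since it is an iterated extension of graded edges. After passing to a subsequence, the semistable chords and the HN filtrations of all chords are independent of $n$, and the phases converge.

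Let $\cP(\phi)$ be the extension closure of the semistable graded chords with limiting phase $\phi$. Axioms 1 and 2 pass to the limit. HN filtrations are obtained by grouping factors. Axiom 4 holds because a $\sigma_n$-semistable chord $xy$ has $|Z_n|=d_n(x,y)\to d(x,y)>0$. This constructs $\sigma_K$.

The geodesics of $K_n$ converge to paths of semistable chords with angles $\ge1$. By merging, $d(a,b)$ and $\theta(a,b)$ are the length and the initial phase of $[a,b]$.

2. For general $K$ apply Step 1 to the finite convex subcomplexes. By Lemma~\ref{lem_unique} the resulting structures extend each other. Their union is $\sigma_K$. The same lemma shows that it is unique, and hence invariant.

3. By Step 1, $\sigma_K$ determines $d$ and $\theta$. Conversely, by uniqueness of taut paths, $xy$ fails to be semistable exactly when some third vertex $v$ has $|\theta(v,x)-\theta(v,y)|>1$. The phases and lengths of semistable chords are given by $\theta$ and $d$. So the map on $\M^+(X)$ is well defined and injective. It is surjective by Lemma~\ref{lem_hn} and Proposition~\ref{prop_straight}.

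4. In the case of finite length the same two results give a strict spine. Conversely, let $K$ be strict. Then $\cP(\phi)$ is the extension closure of the saddle connections of $|K|$ of phase $\phi$. There are no nonzero maps between distinct ones, so they are its simple objects and it has finite length.
\end{proof}

\subsection{Descent}\label{sub_descent}

\begin{prop}\label{prop_descent}
For each flat spine $K$ there is exactly one stability structure on $\F(X)$ whose lift is $\sigma_K$.
\end{prop}

\begin{proof}
1. An admissible subgroup $H$ acts freely on $V$. Indeed, suppose that $1\ne g\in H$ fixes $v$. Since the core curve is gradable, an edge at $v$ and its image under $g$ make the angle $0$. So they lie in a $g$-periodic fan in which all edges have the same phase. If $vw$ is a shortest edge of this fan, then $d(w,gw)=0$, contrary to \eqref{eq_sep}.

It follows that an $H$-invariant connected subgraph of $K$ with finitely many orbits has finite valence. Adding fans makes it convex, still with finitely many orbits. Such convex subcomplexes exhaust $K$. Let $V'$ be the vertex set of one which has vertices on both sides of the core curve. Then $Y=X(H,V')$ is an annulus of finite type. Every loop comes from $\F(Y)$ for some such $Y$.

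2. By Lemma~\ref{lem_unique} and the construction, $\sigma_K$ restricts to $\D_{V'}$. A generator of $H$ transforms $z$ into $\pm z+c$, and $V'$ has finitely many orbits. So the differences $z(x)-z(y)$, $x,y\in V'$, do not accumulate at $0$, and the restriction has finite length. By Proposition~\ref{prop_disk} and Lemma~\ref{lem_complete} it comes from a complete flat structure on $Y$. Let $\sigma_Y$ be the stability structure on $\F(Y)$ given by Theorem~\ref{thm_hkk}. Its lift is the restriction of $\sigma_K$, since both are compatible with the same strict spine.

3. Let $L$ be a closed geodesic in $Y$ with a local system, of phase $\phi$. Its maximal cylinder has singular points on both sides. Fix one on each side, and let $B_n$, $n\in\mathbb Z$, be the saddle connections across the cylinder between them. We order and grade them so that their phases increase from $\phi-1$ to $\phi$. By \eqref{eq_loop}, for every $n$,
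\begin{equation}\label{eq_squeeze}
L\ \text{ is an iterated extension of copies of $B_n$ and $B_{n-1}[1]$.}
\end{equation}
Given $\epsilon>0$, both have phase $>\phi-\epsilon$ for $n\gg0$, and both have phase $<\phi+\epsilon$ for $n\ll0$. So the image of $L$ under an exact functor is semistable of phase $\phi$ whenever the images of the $B_n$ are semistable with unchanged phases. In particular $L$ remains semistable when $V'$ is enlarged.

4. Let $\cP(\phi)\subset\F(X)$ be the extension closure of the objects $pE$ and $qL$, where $E$ is a semistable chord and $L$ a closed geodesic as above, of phase $\phi$. The central charge descends by Subsection~\ref{sub_cat}, and axioms 1 and 4 hold. Arcs and loops inherit HN filtrations from $\sigma_K$ and the $\sigma_Y$. Axiom 3 follows by Theorem~\ref{thm_objects}.

For axiom 2, by \eqref{eq_squeeze} it is enough to consider maps from an arc $pE$ to a generator of smaller phase. If the target is an arc, they vanish by \eqref{eq_cover}. If it is $qL$, each summand $\Hom(p_HhE,L)$ in \eqref{eq_cover} can be computed in an annulus $Y$ containing both objects. There it vanishes, as both are $\sigma_Y$-semistable.

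So $\cP$ defines a stability structure with lift $\sigma_K$. For any other one, Step 3 gives $\cP(\phi)\subset\cP'(\phi)$ for all $\phi$, and hence equality.
\end{proof}

If $K$ is strict, the convex subcomplex itself serves as the spine of $Y$. The cylinder of a closed geodesic then lifts to maximal open Euclidean strips in $|K|$. Two such strips which meet either coincide or pass completely through each other, according to whether they are parallel.

\begin{lem}\label{lem_orth}
Let $K$ be strict and $qL$ a closed geodesic with a local system. There are no nonzero morphisms, in any degree or direction, between $qL$ and a saddle connection or closed geodesic which does not enter its cylinder. The functor $q$ is fully faithful on the closed geodesics of one cylinder.
\end{lem}

\begin{proof}
A saddle connection of $|K|$ which misses the strip has both ends on one side of it. Its image in the annulus is then orthogonal to $L$, since they lie in different tubes of a quiver of type $\widetilde A$. Now use \eqref{eq_cover}. A closed geodesic which does not enter the cylinder has a disjoint cylinder, so \eqref{eq_squeeze} reduces this case to the previous one.

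Distinct translates of the strip are parallel, hence disjoint, and its stabilizer is $H$. So only the trivial coset contributes to $\Hom^*(qB_n,qL)$ in \eqref{eq_cover}. The last statement follows from \eqref{eq_loop}.
\end{proof}

\subsection{The main theorem}\label{sub_main}

\begin{thm}[Main Theorem]\label{thm_main}
For every graded surface $X$ there is a bijection
\[
\M^+(X)\longrightarrow\Stab^+(\F(X)).
\]
It sends a flat spine to the unique stability structure in which its edges are semistable with the given phases and central charges. This structure has finite length if and only if the generalized flat structure is nondegenerate. In that case the stable objects are the saddle connections and the closed geodesics with irreducible local system.
\end{thm}

\begin{proof}
Propositions~\ref{prop_lift}, \ref{prop_disk} and~\ref{prop_descent} give the bijection. If a stability structure has finite length, so does its lift, which is therefore nondegenerate.

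Conversely, let $K$ be strict. The listed objects of phase $\phi$ generate $\cP(\phi)$ under extensions. By \eqref{eq_cover} and Lemma~\ref{lem_orth}, every nonzero map between them is invertible. So they are the simple objects, and $\cP(\phi)$ has finite length.
\end{proof}

\section{Comparison of moduli spaces}

We now locate $\M(X)$ inside $\Stab^+(\F(X))$. The general result is stated in Subsection~\ref{sub_statement} and proved in Subsections~\ref{sub_lf} and~\ref{sub_def}. Subsection~\ref{sub_finite} treats finite type, and Subsection~\ref{sub_examples} gives examples outside $\M(X)$.

\subsection{Statement}\label{sub_statement}

A complete flat structure is given by a closed $1$-form $\alpha$ with values in $\mathbb C_\tau=\mathbb C\otimes\mathbb Z_\tau$, the square root of its quadratic differential. A \textbf{perturbation} is a smooth closed $\mathbb C_\tau$-valued $1$-form $\beta$ which vanishes on some ball about each singular point. Put $\|\beta\|=\sup|\beta(\xi)|/|\alpha(\xi)|$, over nonzero tangent vectors $\xi$ at interior points. If $\|\beta\|<1$, then $\alpha+\beta$ is a complete flat structure, bi-Lipschitz to $\alpha$ and graded by the linear homotopy. The sets $\{\alpha+\beta:\|\beta\|<\epsilon\}$ form a basis for a topology on $\M(X)$.

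On the other side we use the topology of \cite[\S6]{bri}. For a homomorphism $\lambda:K_0\to\mathbb C$ let $\|\lambda\|_\sigma$ be the supremum of $|\lambda(T)|/|Z(T)|$ over semistable $T\ne0$. The homomorphisms of finite norm form a Banach space $\mathcal B_\sigma$. Let $\dist(\cP,\cP')$ be the infimum of the $\epsilon$ such that $\cP(\phi)\subset\cP'[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$. This is a generalized metric \cite[Lemma 6.1]{bri}. Basic neighborhoods of $\sigma$ are
\[
N_\epsilon(\sigma)=\{\sigma':\ \|Z'-Z\|_\sigma<\epsilon,\ \dist(\cP,\cP')<\epsilon\}.
\]
We need two facts, neither of which requires local finiteness. First, if $Z=Z'$ and $\dist(\cP,\cP')<1$, then $\sigma=\sigma'$ \cite[Lemma 6.4]{bri}. Second, for $\sigma'\in N_\epsilon(\sigma)$ and $\epsilon$ small,
\begin{equation}\label{eq_norms}
\|\lambda\|_{\sigma'}\le\|\lambda\|_\sigma/(\cos\pi\epsilon-\epsilon).
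\end{equation}
Indeed, if $T$ is $\sigma'$-semistable with $\sigma$-HN factors $T_i$, then $|Z'(T)|\ge(\cos\pi\epsilon-\epsilon)\sum|Z(T_i)|$.

\begin{thm}\label{thm_complete}
For every graded surface $X$, the map $\M(X)\to\Stab^+(\F(X))$ is a homeomorphism onto an open and closed subset, which consists of locally finite stability structures. Near a point with image $\sigma$, the period map is a homeomorphism onto an open subset of $\mathcal B_\sigma$. With these charts, $\M(X)$ is a complex Banach manifold and maps bianalytically onto a union of components of $\Stab(\F(X))$.
\end{thm}

In finite type this is the map of \cite{hkk}, by the uniqueness in Theorem~\ref{thm_main}. In the next two subsections $\alpha$ is a complete flat structure and $\sigma=(Z,\cP)$ is its image.

\subsection{Local finiteness}\label{sub_lf}

Saddle connections can be arbitrarily short, so the following needs an argument.

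\begin{lem}\label{lem_lf}
The stability structure $\sigma$ is locally finite.
\end{lem}

\begin{proof}
Choose radii $r_v$ so that the balls of radius $2r_v$ about the singular points are disjoint standard cones. In polar coordinates on these balls replace the metric by $dr^2+\max(r,r_v)^2d\vartheta^2$. This gives a complete, locally compact length metric $\rho$ on $X$, so $\rho$-bounded sets are relatively compact.

A saddle connection or closed geodesic of length $\ell$ has $\rho$-length at most $(1+\pi)\ell$. Indeed, each visit to a ball of radius $r_v$ adds at most $\pi r_v$, and requires crossing the surrounding ring. If it ends at $v$, then $\ell\ge2r_v$. So a boundary path at $v$ through at most a full turn has $\rho$-length at most $\pi\ell$.

Let $J$ be an interval of length $1/2$ and $T\in\cP(J)$. Any strict filtration of $T$ can be refined to express $T$ as an iterated extension of stable objects $A_1,\dots,A_n$ with phases in $J$. Their total length is at most $\sqrt2\,|Z(T)|$. It suffices to bound $n$.

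Call two stable objects with phases in $J$ \textit{linked} if there is a nonzero morphism of degree $0$ or $1$ between them, in either direction. Represent closed geodesics by the middle curves of their cylinders. By \eqref{eq_cover} and Lemma~\ref{lem_orth}, linked objects either meet, or have ends joined by a boundary path through less than a full turn.

Divide the $A_i$ into classes under the equivalence relation generated by linking. Then $T$ is a direct sum of nonzero objects, one built from each class. So each class has a member linked to one of a fixed finite set of stable factors of $T$. By the length estimates, all $A_i$ lie in a compact set depending only on $T$. In this set the lengths of saddle connections and closed geodesics are bounded below. Hence $n$ is bounded.
\end{proof}

\subsection{Deformations}\label{sub_def}

\begin{lem}\label{lem_extend}
If $\|\lambda\|_\sigma<\epsilon$, there is a perturbation $\beta$ with periods $\lambda$ and $\|\beta\|<\sqrt2\,\epsilon$.
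\end{lem}

\begin{proof}
Write $\lambda(pE(a,b))=u(b)-u(a)$ with $u:V\to\mathbb C$, and put $k=\|\lambda\|_\sigma$. Geodesics between vertices are chains of saddle connections, so $u$ is $k$-Lipschitz. It satisfies $u\circ g=\pm u+c_g$, where the sign is the monodromy of $\mathbb Z_\tau$. Following McShane~\cite{mcs}, extend its real and imaginary parts $u_j$ to $\overline X$ by
\[
u_j(x)=\tfrac12\inf_{v\in V}\big(u_j(v)+k\,d(x,v)\big)+\tfrac12\sup_{v\in V}\big(u_j(v)-k\,d(x,v)\big).
\]
The extension is $\sqrt2\,k$-Lipschitz and obeys the same rule under $G$.

Precompose it with an equivariant map which is radial in disjoint balls about the vertices, is the identity elsewhere, and collapses a much smaller ball about each vertex. Then smooth it equivariantly, by convolution and a partition of unity. Both steps increase the Lipschitz constant by arbitrarily little. Take $\beta=du$.
\end{proof}

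\begin{lem}\label{lem_phases}
Let $\|\beta\|<1$, and let $(Z',\cP')$ be the image of $\alpha+\beta$. Then $\|Z'-Z\|_\sigma\le\|\beta\|$ and $\dist(\cP,\cP')\le\delta:=\frac1\pi\arcsin\|\beta\|$.
\end{lem}

\begin{proof}
The first inequality follows by integrating $\beta$ along geodesics.

For the second, recall that a graded curve $C$ in a flat surface has a phase function $\phi_C$. The index of a transverse intersection of $C$ with $C'$ is $\lceil\phi_C-\phi_{C'}\rceil$ \cite[\S2.2]{hkk}. Let $C,C'$ be embedded graded arcs in $\widetilde X$, radial near their ends, which represent $E(a,b)\preceq E(c,d)$. We claim that
\begin{equation}\label{eq_minmax}
\min\phi_C\le\max\phi_{C'}.
\end{equation}
Suppose not. If $a=c$, then $C$ leaves this vertex at a larger phase than $C'$, and likewise if $b=d$. So in all cases the four ends alternate on $\partial\widetilde X$ as they do for $a<c<b<d<a^+$. Make the arcs transverse by a small perturbation. Removing innermost bigons deletes intersection points in pairs and keeps the indices of the others. One point remains, and its index is that of two such crossing chords, namely $0$. But all indices are $\ge1$ by assumption. This proves the claim.

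A saddle connection $E$ of $\alpha$ of phase $\phi$ has, with respect to $\alpha+\beta$, a phase function with values in $[\phi-\delta,\phi+\delta]$. In $\D$ it receives a nonzero map from a saddle connection of $\alpha+\beta$ whose phase is its largest $\cP'$-phase. It also has a nonzero map to one whose phase is its smallest. By \eqref{eq_minmax}, $pE\in\cP'[\phi-\delta,\phi+\delta]$. By \eqref{eq_squeeze} the same holds for closed geodesics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_complete}]
1. For injectivity we use the argument of \cite[\S5.6]{hkk}, which does not need finite type. By completeness, each regular point of $\overline X$ is the center of a maximal Euclidean disk, whose boundary contains a finite nonempty set of vertices. So the Voronoi cells form a locally finite cover of $\overline X$.

The structure $\sigma$ determines the saddle connections with their lengths and phases. Hence it determines the domain of the exponential map at each vertex $v$. The cell of $v$ consists of the centers of those open disks in this domain which have $v$ on their boundary. The cells of $v$ and $w$ are glued along the centers of the disks which have the saddle connection $vw$ as a chord. This recovers $\overline X$, with its grading and $G$-action.

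2. The map is continuous by Lemma~\ref{lem_phases}. Let $\epsilon\le1/2$ and $\sigma'\in N_\epsilon(\sigma)$. By Lemma~\ref{lem_extend} there is a perturbation with periods $Z'-Z$ and $\|\beta\|<\sqrt2\,\epsilon$. The image of $\alpha+\beta$ has central charge $Z'$, and its slicing is at distance less than $1/4+1/2$ from $\cP'$. So it equals $\sigma'$. Thus the map is open, and its image contains $N_{1/2}(\sigma)$.

The same argument shows that the central charge maps $N_\epsilon(\sigma)$ bijectively onto the ball of radius $\epsilon$ about $Z$ in $\mathcal B_\sigma$. Together with \eqref{eq_norms}, this gives the charts. The transition maps are restrictions of the identity.

3. Let $\sigma_0$ lie in the closure of the image. If $\sigma$ is in the image and sufficiently close to $\sigma_0$, then \eqref{eq_norms} gives $\sigma_0\in N_{1/2}(\sigma)$. So the image is closed. Lemma~\ref{lem_lf} completes the proof.
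\end{proof}

\subsection{Surfaces of finite type}\label{sub_finite}

Regard a degenerate triangle as an ordinary triangle with an affine map onto a segment. The fibers form a measured foliation transverse to the sides. These foliations match along common edges. By \eqref{eq_sep}, no leaf has vertices at both ends.

\begin{thm}\label{thm_finite}
Let $X$ be of finite type and $\sigma\in\Stab^+(\F(X))$. Exactly one of the following holds.
\begin{enumerate}
\item $\sigma$ comes from $\M(X)$.
\item $X$ is compact and all triangles of a spine for $\sigma$ are degenerate. So $\sigma$ is given, up to rotation, by a graded measured foliation without saddle connections.
\end{enumerate}
The first case is equivalent to each of the following: the support property, local finiteness, finite length.
\end{thm}

\begin{proof}
Let $K$ be a flat spine for $\sigma$. It has finitely many orbits of edges. Glue the degenerate triangles along their common edges, remove the vertices, and divide by $G$. Let $D$ be a component of the result. If $D$ has no boundary edge, its triangles close up around each vertex. Then they cover $X$, and we are in the second case. The central charge takes values in a real line, so $\sigma\notin\M(X)$.

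Suppose that every component $D$ has boundary. Finitely many leaves end at vertices, and they cut $\partial D$ into finitely many open intervals. The leaves starting in one interval form a band. A band cannot overlap itself and the total length of the edges is finite, so it returns to $\partial D$ after crossing finitely many triangles. Its sides consist of vertices and leaves. Each of these leaves reaches $\partial D$, since no leaf has vertices at both ends. So the union of the leaves which reach $\partial D$ is closed as well as open, and it is all of $D$. In particular every leaf crosses finitely many edges.

Subdivide the edges at the points where they meet leaves ending at vertices. This makes $|K|$ a Euclidean polyhedral complex with finitely many isometry types of cells. By \eqref{eq_sep} the vertices are distinct $0$-cells, so their mutual distances are bounded below \cite[I.7]{bh}. Hence $|Z|$ is bounded below on semistable chords, and $\sigma_K$ has finite length. Proposition~\ref{prop_disk} and Lemma~\ref{lem_complete} show that $\sigma\in\M(X)$.

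For the last statement, points of $\M(X)$ have the support property by Theorem~\ref{thm_hkk}. Structures of finite length lie in $\M(X)$ by Theorem~\ref{thm_main} and Lemma~\ref{lem_complete}.
\end{proof}

\subsection{Examples}\label{sub_examples}

\begin{example}[Measured foliations]
Take a compact flat surface without vertical saddle connections, and triangulate it by saddle connections. Replace $z$ by $\mathrm{Re}\,z$ and each phase by the nearest integer. All triangles become degenerate, and their foliation is the vertical one, so \eqref{eq_sep} holds. Thus the second case of Theorem~\ref{thm_finite} occurs for every compact $X$ with $\M(X)\ne\emptyset$. These structures are analogues of Bridgeland's example with an irrational slope on a curve \cite[\S5]{bri}.
\end{example}

\begin{example}[An incomplete surface]
Mark the points $2^n(m+i)$, $m,n\in\mathbb Z$, in the open upper half-plane, and triangulate the strips between consecutive rows. This is a strict spine, so it defines a stability structure of finite length. The points $2^{-n}i$ lift to a Cauchy sequence of distinct vertices, which cannot happen for a complete flat structure. The graded surface does carry complete structures, such as the plane with a marked lattice. So in infinite type even the stability structures of finite length need not come from $\M(X)$.

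There are also locally finite examples. Take a convex polygon with infinitely many vertices $v_n$, $n\ge1$, on a circle, converging monotonically to a point which is not a vertex, and triangulate it by the fan at $v_1$. This is a strict spine with $G$ trivial, and it again contains a Cauchy sequence of vertices. Choose the vertices in a short arc, so that the chords $E(v_m,v_n)$, $m<n$, have phases in a small interval $J$. All of them are stable. They generate the category of finite-dimensional representations of a linear quiver of type $A_\infty$, which has finite length. Every $\cP(\phi-\epsilon,\phi+\epsilon)$ with $\epsilon$ small lies in a shift of it. So the structure is locally finite, and $\M(X)\to\Stab(\F(X))$ is not onto.
\end{example}

\section{Open problems and further directions}

\subsection*{Incomplete surfaces}

Theorem~\ref{thm_main} is a bijection of sets, and we have described the topology geometrically only on $\M(X)$.

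\begin{problem}
In infinite type, decide in terms of the flat metric which nondegenerate structures are locally finite, and describe their components.
\end{problem}

\subsection*{Calabi--Yau categories}

Proposition~\ref{prop_lift} depends on the classification of all objects of $\F(X)$, so our proof does not apply to the categories of \cite{bs}.

\begin{problem}
Find analogues of Theorems~\ref{thm_main} and~\ref{thm_complete} for CY3 categories of surfaces of infinite type.
\end{problem}

\end{document}
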